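\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\1{\boldsymbol{1}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Diamagnetism of the Integrated Density of States for Schr\"odinger and Relativistic Operators with Bounded Magnetic Fields}
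\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\ge3$ we prove the Berezin--Li--Yau inequality, with its sharp semiclassical constant, for the integrated density of states (IDS) of $(D-A)^2$ at all energies $\lambda$ with $\|B\|_\infty\le c_d\lambda$. The stationary field $B=dA$ is only assumed bounded and measurable. Thus every non-zero field of this size, whatever its shape, raises the ground state energy of the Fermi gas. The same holds for the relativistic operator $[(D-A)^2+m^2]^{1/2}-m$. As $\|B\|_\infty/\lambda\to0$, the deficit lies asymptotically between $1-2/d$ and $1+4/d$ times the value predicted by second order perturbation theory, uniformly in the field. Both factors are optimal for even $d$. The proof rests on two commutator sum rules and on a Morawetz estimate for the current carried by the Fermi level.
\end{abstract}

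\section{Introduction}

We begin with the fields and operators to be studied. Let $d\ge3$ and let $B=\frac12\sum_{j,l}B_{jl}\,dx_j\wedge dx_l$ be a real $2$-form on $\R^d$. Set $|B|^2:=\sum_{j<l}B_{jl}^2$ and $\|B\|_\infty:=\operatorname{ess\,sup}|B|$.
\begin{description}
\item[Hypothesis (i):] $B_{jl}=-B_{lj}\in L^\infty(\R^d)$ and $dB=0$ in the sense of distributions.
\item[Hypothesis (ii):] $B$ is stationary. That is, $B(x)=B_0(\tau_x\xi)$, where $\tau$ is a measurable, measure preserving action of $\R^d$ on a probability space $(\Xi,\P)$, and $B_0$ is bounded and measurable.
\end{description}
Constant, periodic and almost periodic fields are included, with arbitrary fluxes. We suppress $\xi$ from the notation.

Choose a locally bounded $A$ with $dA=B$. Put $\Pi:=D-A$, where $D=-i\nabla$, and let $H:=\Pi^2$ be defined by its quadratic form. Write $E(I)$ for the spectral projections of $H$ and $E_t:=E((-\infty,t])$. The IDS and its Riesz means are
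\[
N(t):=\E\tr\big[\1_{[0,1]^d}E_t\1_{[0,1]^d}\big],\qquad R_\gamma(\lambda):=\int(\lambda-t)_+^\gamma\,dN(t).
\]
For ergodic fields the measure $dN$ is also obtained by counting Dirichlet eigenvalues in large cubes. This unicity property is proved in \cite{DIM}, and in \cite{IMP} for a class of relativistic operators. For $B=0$ we write $N_0(t)=(2\pi)^{-d}|\{k\in\R^d\mid |k|^2\le t\}|$ and $R^0_\gamma$.

Once the IDS is defined, one wants to know how a magnetic field changes it. The pressure of the Fermi gas at zero temperature and chemical potential $\lambda$ is $R_1(\lambda)$. So the gas is diamagnetic when the \emph{deficit}
\[
\D_\lambda(B):=R_1^0(\lambda)-R_1(\lambda)=\int_0^\lambda\big(N_0(t)-N(t)\big)\,dt
\]
is non-negative. This is the infinite volume form of the Berezin--Li--Yau inequality \cite{Be,LY}
\begin{equation}\label{BLY}
\tr(\lambda-H_\Omega)_+\le|\Omega|\,R_1^0(\lambda),
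\end{equation}
where $H_\Omega$ is the Dirichlet realization of $H$ on an open set $\Omega$.

Let $\mu$ be the spectral measure of the field, so that $\sum_{j<l}\E B_{jl}(x)B_{jl}(0)=\int e^{iq\cdot x}d\mu(q)$. Formal second order perturbation theory (cf.\ \cite{La,HM}) predicts for $\D_\lambda(B)$ the value
\begin{equation}\label{chi}
\Q_\lambda(B):=\int\chi(\lambda,q)\,d\mu(q),\qquad
\chi(\lambda,q):=\frac14\int_{-1}^1v^2N_0'\Big(\lambda-(1-v^2)\frac{|q|^2}4\Big)dv .
\end{equation}
For $\lambda>0$ the function $\chi$ is continuous and positive. Its value $\chi(\lambda,0)=N_0'(\lambda)/6$ is Landau's coefficient, and $|q|^2\chi(\lambda,q)\to N_0(\lambda)$ as $|q|\to\infty$. Let $\Q^\eta_\lambda(B)$ denote the part of the integral $\Q_\lambda(B)$ that comes from $|q|\le\eta\sqrt\lambda$. Our main result is the following.

\begin{theorem}\label{main}
For every $d\ge3$ and $\eta>0$ there is $c=c(d,\eta)>0$ with the following property. If $B$ satisfies (i) and (ii), $\lambda>0$ and $\|B\|_\infty\le c\lambda$, then
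\begin{equation}\label{twosided}
(1-\eta)\Q_\lambda(B)-\frac2d\,\Q^\eta_\lambda(B)\ \le\ \D_\lambda(B)\ \le\ (1+\eta)\Q_\lambda(B)+\frac4d\,\Q^\eta_\lambda(B).
\end{equation}
If $d$ is even, neither $2/d$ nor $4/d$ can be replaced by a smaller number.
\end{theorem}

In particular $\D_\lambda(B)\ge(1-2/d-\eta)\Q_\lambda(B)$, and the factor is positive for small $\eta$ because $d\ge3$.

Erd\H os, Loss and Vougalter \cite{ELV} proved (\ref{BLY}) for constant fields. For arbitrary fields, Laptev and Weidl \cite{LW} proved its analogue for Riesz means of order $\gamma\ge3/2$. For $\gamma<1$ the analogue fails already for constant fields in the plane \cite{FLW}. The case of non-constant fields and $1\le\gamma<3/2$ is recorded as an open problem in \cite{W}. It does not follow from the diamagnetic inequality for the semi-group, and the pointwise comparison of spectral functions proposed in \cite{ELV} is false \cite{FH}. The operator-valued inequality of Read and Schulz \cite{RS}, inserted in the lifting argument of \cite{LW}, gives (\ref{BLY}) with an extra factor $2/\sqrt3$. Remainder terms for constant fields are found in \cite{KW,FLP}, and bounds for some non-constant fields in \cite{BEKW}. A trace identity was recently used in \cite{Sp} to recover (\ref{BLY}) in the plane for $B=0$. At zero temperature, second order perturbation theory has been justified for decaying electric potentials in \cite{FLLS}. For constant magnetic fields, the susceptibility is computed in \cite{BCS} by letting the field vanish before the temperature.

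Our second theorem collects the consequences. For $m\ge0$, the IDS of the relativistic operator $[(D-A)^2+m^2]^{1/2}-m$ is $\rho_B(e)=N(e^2+2me)$, $e\ge0$.

\begin{theorem}\label{second}
For every $d\ge3$ there is $c_d>0$ such that the following statements hold for all $\lambda>0$.

(a) Assume (i), (ii) and $\|B\|_\infty\le c_d\lambda$. Then $\D_\lambda(B)\ge\frac14\Q_\lambda(B)$. Hence $R_1(\lambda)<R_1^0(\lambda)$ unless $B=0$.

(b) Under the same assumptions, if $m\ge0$, $e_F>0$ and $\lambda=e_F^2+2me_F$, then
\[
\int_0^{e_F}\rho_B(e)\,de\le\int_0^{e_F}\rho_0(e)\,de-\frac{\Q_\lambda(B)}{8(e_F+m)} .
\]

(c) Assume only (i) and $\|B\|_\infty\le c_d\lambda$. Then (\ref{BLY}) holds for every rectangular box $\Omega$.

(d) Assume (i), (ii) and $\mu(\{0\})=0$, as for an ergodic field of mean zero. Then $g^{-2}\D_\lambda(gB)\to\Q_\lambda(B)$ as $g\to0$.
\end{theorem}

These results do not settle the whole problem of \cite{ELV,W}. We do not treat energies below $\|B\|_\infty/c_d$ or general open sets $\Omega$, and we do not compute $c_d$. Part (b) concerns the square root of the magnetic Laplacian, which differs from the operator $\mathfrak{Op}^A(\la\xi\ra-1)$ of \cite{IMP}.

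Although the field is weak compared with $\lambda$, Theorem \ref{main} cannot be obtained by expanding in $B$. The vector potential is in general unbounded, and closed orbits produce oscillations of the same order as $\Q_\lambda$. Moreover $\Q_\lambda(B)$ may be arbitrarily small for a given value of $\|B\|_\infty$. So every error must be small compared with a mean square of the field.

The paper is organized as follows.

Section 2 recalls the trace per unit volume and some local estimates. Sections 3 to 6 concern fields whose Fourier support is bounded.

In Section 3 we express $\D_\lambda$ through the spectral measure of the Lorentz force, using the sum rule of Harrell and Stubbe \cite{HS}. Only one term is singular. We bound it by a second sum rule, which involves only the density and the current.

In Section 4 we compute the weak field limit of the regular terms.

In Section 5 a Morawetz estimate shows that, outside a subspace of controlled dimension, a narrow spectral window has a local density of the free order of magnitude. In Section 6 we use this to estimate the current at the Fermi level.

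Section 7 removes the restriction on the Fourier support. The two theorems are proved in Sections 8 and 9.

\section{Covariant operators}

The substitution $B\mapsto\lambda^{-1}B(\cdot/\sqrt\lambda)$ reduces Theorem \ref{main} to $\lambda=1$. Until the end of Section 8 we take $\lambda=1$, drop this index, and assume $\|B\|_\infty\le1$. The symbol $o(1)$ stands for a quantity that tends to $0$ as $\|B\|_\infty\to0$, uniformly over the fields under consideration.

Fix a radial function $\vartheta\in C_0^\infty(\R^d)$ with $0\le\vartheta\le1$, equal to $1$ for $|q|\le1/2$ and to $0$ for $|q|\ge1$. Put $B^\flat:=\vartheta(D)B$ and
\begin{equation}\label{gauge}
A^\flat_l(x):=\sum_j\int_0^1u\,x_jB^\flat_{jl}(ux)\,du,\qquad
A^\sharp_l:=\sum_j\partial_j\Delta^{-1}(1-\vartheta(D))B_{jl}.
\end{equation}
The first formula is the transversal gauge for $B^\flat$. The second is a convolution with an integrable kernel. So $A^\sharp$ is stationary and $\|A^\sharp\|_\infty\le C\|B\|_\infty$. By (i), $\dv A^\sharp=0$ and $dA^\sharp=B-B^\flat$. We may therefore take $A=A^\flat+A^\sharp$. All the quantities we estimate are gauge invariant, and we change the gauge when convenient.

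The bounded random operators that are covariant under magnetic translations form a von Neumann algebra $\N$. It carries the trace $\T(X):=\E\tr[\1_{[0,1]^d}X\1_{[0,1]^d}]$; see for instance \cite{BGKS}. We write $\|X\|$ for the operator norm and $\|X\|_2:=\T(X^*X)^{1/2}$. Norms of random variables are written $\|\cdot\|_{L^p}$, and a stationary function is identified with its value at $0$.

If $X$ has a continuous kernel, put $(\dg X)(x):=X(x,x)$. For the smoothing operators that occur below,
\begin{equation}\label{kernels}
\T(X)=\E\dg X,\qquad \|X\|_2^2=\E\int|X(x,0)|^2dx=\E\int|X(0,y)|^2dy,\qquad \partial_j\dg X=\dg\, i[\Pi_j,X].
\end{equation}

\begin{lemma}\label{rough}
(a) If $T\ge1$ and $u\in\Ran E_T$, then $T|u(x)|^2+|\Pi u(x)|^2\le CT^{1+d/2}\|u\|^2$ for all $x$, with $C=C(d)$.

(b) If $f\in C_0(\R)$ or $f=\1_{[0,1]}$, then $\dg f(H)=\int f\,dN_0+o(1)$, uniformly in $x$.
\end{lemma}

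\begin{proof}
By scaling and translation we may take $T=1$ and $x=0$. In the gauge (\ref{gauge}), $A$ and $\dv A$ are $O(\|B\|_\infty)$ on each fixed ball. Interior $L^p$ estimates for the Laplacian, iterated a finite number of times, bound the $C^{1,1/2}$ norm of $u$ near $0$ by $C\sum_{j\le n}\|H^ju\|$ for some $n=n(d)$. This proves (a).

Along any sequence of fields with $\|B\|_\infty\to0$ we have $Hu\to-\Delta u$ for $u\in C_0^\infty(\R^d)$. Hence $f(H)\to f(-\Delta)$ strongly. By (a) the kernels are equicontinuous near $(0,0)$, and (b) follows.
\end{proof}

In the rest of this section and in Sections 3--6 we add a temporary assumption.
\begin{description}
\item[Hypothesis (iii):] $\mu$ is supported in $\{|q|\le L\}$, where $L$ is fixed.
\end{description}
There, constants and $o(1)$ terms may depend on $L$. We set $\beta^2:=\E|B|^2$. The field is now smooth, with
\[
\|\partial^\alpha B\|_\infty\le C_\alpha\|B\|_\infty,\qquad \|\partial^\alpha B\|_{L^2}\le C_\alpha\beta .
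\]
We use its transversal gauge, and write $\Pi^\alpha$ for a product of $|\alpha|$ components of $\Pi$ in any order. Interior elliptic estimates, in the transversal gauge centered at $x$, give
\begin{equation}\label{interior}
|\Pi^\alpha u(x)|^2\le C_\alpha\sum_{j=0}^{n_\alpha}\int_{|y-x|<1}|(H-1)^ju(y)|^2dy .
\end{equation}
In particular $\|\Pi^\alpha E_2\|\le C_\alpha$.

\begin{lemma}\label{smooth}
Let $\psi\in C_0^\infty(\R)$. The kernel of $\Pi^\alpha\psi(H)\Pi^{\alpha'}$ is $O(\la x-y\ra^{-n})$ for every $n$, uniformly in the field. As $\|B\|_\infty\to0$, it converges locally uniformly to the corresponding kernel for $A=0$.
\end{lemma}

\begin{proof}
The operator $\cos(t\sqrt H)$ has unit propagation speed. So $(H-1)^j\psi(H)$, restricted on the two sides to unit balls around $x$ and $y$, has norm $O(\la x-y\ra^{-n})$. Now apply (\ref{interior}) in both variables. The convergence follows as in Lemma \ref{rough}.
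\end{proof}

\section{Two sum rules}

Left and right multiplication by $H$ are commuting self-adjoint operators on $L^2(\N,\T)$. We denote their spectral variables by $a$ and $b$, and their joint functional calculus by $X\mapsto m\star X$, where $m=m(a,b)$. Throughout,
\[
s:=\frac{a+b}2,\qquad h:=\frac{b-a}2,\qquad g[a,b]:=\int_0^1g'(ua+(1-u)b)\,du .
\]
Since $\Pi_jE_T\in L^2(\N,\T)$, the operator $m\star\Pi_j$ is defined for every bounded $m$ that vanishes when $a$ and $b$ are both large. From $i[H,x_j]=2\Pi_j$ and the Helffer--Sj\"ostrand formula we get
\begin{equation}\label{DK}
i[g(H),x_j]=2\,g[a,b]\star\Pi_j,\qquad g\in C_0^\infty(\R).
\end{equation}

Define a measure on $[0,\infty)^2$ by
\[
w(I\times J):=\sum_j\|E(I)\Pi_jE(J)\|_2^2 .
\]
It is symmetric, and its marginal is $t\,dN(t)$. As $[\Pi_j,\Pi_l]=iB_{jl}$, the Lorentz force is
\[
F_j:=i[H,\Pi_j]=\sum_l\{\Pi_l,B_{jl}\},
\]
where the braces denote the anticommutator. The measure built in the same way from the $F_j$ is $\nu:=(b-a)^2w$. By Lemma \ref{rough} (a),
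\begin{equation}\label{tail}
\nu\big([0,T]\times[0,\infty)\big)=\sum_j\|F_jE_T\|_2^2\le CT^{1+d/2}\beta^2,\qquad T\ge1 .
\end{equation}

For an even continuous function $\kappa\ge0$ on $[-1,1]$ put
\[
\C_\kappa(t):=\iint_{a\le t<b}\kappa\Big(\frac{t-s}h\Big)(b-a)\,dw .
\]
We write $\C$, $\B$ and $\S$ for $\C_\kappa$ when $\kappa(v)$ is $1$, $(1-v^2)/4$ and $v^2/4$ respectively. Thus
\begin{equation}\label{wirt}
\B(t)=\iint_{a<t<b}\frac{(t-a)(b-t)}{b-a}\,dw,\qquad \B(t)+\S(t)=\frac14\,\C(t).
\end{equation}

\begin{proposition}\label{rules}
Under (i), (ii) and (iii) we have $R_2(t)\le R_2^0(t)$ for all $t$, and
\begin{align}
\D(B)&=\frac{d+4}2\int_1^\infty\B(t)\,t^{-3-d/2}\,dt-\B(1),\label{rule1}\\
\C(t)&=2\,\E\big(|B|^2\dg E_t\big)-\frac12\sum_{j,l}\E\big(B_{lj}\,\partial_j\dg\{\Pi_l,E_t\}\big).\label{rule2}
\end{align}
\end{proposition}

\begin{proof}
The first part is the argument of \cite{HS}, written for the trace per unit volume. Let $g\in C_0^\infty(\R)$. The kernel of $[\Pi_jg(H),x_j]$ vanishes on the diagonal, so (\ref{DK}) gives
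\[
d\int g\,dN+2\iint g[a,b]\,dw=0 .
\]
By dominated convergence this extends to $g(a)=(t-a)_+^2$. For this $g$ and $a<t<b$,
\[
g[a,b]-\frac{g'(a)+g'(b)}2=\frac{(t-a)(b-t)}{b-a},
\]
and the left side is zero unless $t$ lies between $a$ and $b$. Using the marginal of $w$ we find
\begin{equation}\label{HS}
\B(t)=tR_1(t)-\frac{d+4}4R_2(t),\qquad \big(t^{-2-d/2}R_2(t)\big)'=2t^{-3-d/2}\B(t).
\end{equation}
By scaling and Lemma \ref{rough} (b), $t^{-2-d/2}R_2(t)\to R_2^0(1)$ as $t\to\infty$. Since $\B\ge0$ and $R_1^0(1)=\frac{d+4}4R_2^0(1)$, we obtain $R_2\le R_2^0$ and (\ref{rule1}).

By the symmetry of $w$,
\[
\C(t)=\iint_{a\le t}(b-a)\,dw=\frac12\sum_j\T\big(E_t[\Pi_j,[H,\Pi_j]]E_t\big).
\]
The sum of the double commutators is $4|B|^2+\sum_{j,l}\{\Pi_l,\partial_jB_{lj}\}$. Stationarity allows an integration by parts under the expectation, which yields (\ref{rule2}).
\end{proof}

\section{The weak field limit of the measure $\nu$}

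For $q\in\R^d$ define a symmetric measure $\nu_q$ by
\[
\iint m\,d\nu_q:=\frac4{(2\pi)^d}\int_{\R^d}m(s-h,s+h)\,(k_1^2+k_2^2)\,dk,\qquad s=|k|^2+\frac{|q|^2}4,\quad h=|q|k_1 .
\]

\begin{lemma}\label{limit}
Let $m$ be a bounded Borel function on $[0,\infty)^2$, continuous off the lines $a=1$ and $b=1$. Suppose that $(1+\min(a,b))^{2+d/2}m(a,b)\to0$ as $a+b\to\infty$. Then
\[
\iint m\,d\nu=\int\Big(\iint m\,d\nu_q\Big)d\mu(q)+o(1)\beta^2 .
\]
\end{lemma}

\begin{proof}
First let $m=\psi_1\otimes\psi_2$ with $\psi_1,\psi_2\in C_0^\infty(\R)$. Then
\[
\iint m\,d\nu=\sum_j\T\big(\psi_1(H)F_j\psi_2(H)F_j\big)=\sum_{j,l,l'}\E\int B_{jl}(0)B_{jl'}(y)\,Z_{ll'}(y)\,dy .
\]
Here $Z_{ll'}(y)$ is a sum of four products of two kernels as in Lemma \ref{smooth}, taken at $(0,y)$ and $(y,0)$. Let $Z^0_{ll'}$ be the same expression for $A=0$. By that lemma, $\int\sup_\xi|Z_{ll'}-Z^0_{ll'}|\,dy=o(1)$. So replacing $Z$ by $Z^0$ costs $o(1)\beta^2$.

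We now pass to Fourier variables. Let $\hat B(q)\hat B(q)^*$ stand for the matrix spectral measure of $B$, whose trace is $\mu$. The expression with $Z^0$ is the integral over $q$ of
\[
\frac4{(2\pi)^d}\int m\big(|k-q/2|^2,|k+q/2|^2\big)\sum_j\Big|\sum_l\hat B_{jl}(q)k_l\Big|^2dk .
\]
For $q\ne0$, take the first axis along $q$. Since $dB=0$, we have $\hat B=e_1\wedge z$ with $z\perp e_1$, and the sum over $j$ is $k_1^2|z|^2+|z\cdot k|^2$. Its average over rotations of $k$ about $e_1$ is $(k_1^2+k_2^2)|\hat B|^2$, up to a term that integrates to zero. For $q=0$, averaging over all rotations gives the same answer. This proves the claim for $m=\psi_1\otimes\psi_2$.

The bound (\ref{tail}) also holds for $\int\nu_q\,d\mu(q)$. By Stone--Weierstrass, the claim extends to all continuous $m$ with the stated decay. Finally, the $\epsilon$-neighborhood of the two lines has $\nu_q$-measure $O(\epsilon)$, uniformly for $|q|\le L$. So the general case follows by approximation from above and from below.
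\end{proof}

For $|v|\le1$ put $\sigma:=t-(1-v^2)|q|^2/4$. The condition $s+vh=t$ says that $k$ lies on the sphere of radius $\sqrt\sigma$ centered at $-v|q|e_1/2$. Hence
\[
\Gamma(t,q,v):=\frac1{(2\pi)^d}\int\delta(s+vh-t)(k_1^2+k_2^2)\,dk=N_0(\sigma)+\frac{v^2|q|^2}4N_0'(\sigma).
\]
This function is continuous, because $d\ge3$. Set
\[
\C^0_\kappa(t,q):=\int_{-1}^1\kappa(v)\Gamma(t,q,v)\,dv,
\]
and define $\C^0$, $\B^0$, $\S^0$ accordingly.

\begin{corollary}\label{avg}
(a) Let $g$ be continuous except possibly at $t=1$, with $|g(t)|\le C(1+t)^{-3-d/2}$. Then
\[
\int_0^\infty g\,\C_\kappa\,dt=\int\!\!\int_0^\infty g(t)\,\C^0_\kappa(t,q)\,dt\,d\mu(q)+o(1)\beta^2 .
\]
(b) For each $\delta>0$ we have $\displaystyle\C_\kappa(1)\ge\int_{|q|>\delta}\C^0_\kappa(1,q)\,d\mu(q)-o(1)\beta^2$.
\end{corollary}

\begin{proof}
For (a), apply Lemma \ref{limit} to $m=\frac14\int_{-1}^1\kappa(v)g(s+vh)\,dv$.

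For (b), observe that when $q\ne0$,
\[
\C^0_\kappa(1,q)=\iint_{a\le1<b}\kappa\Big(\frac{1-s}h\Big)\frac{d\nu_q}{b-a},
\]
and that $\C_\kappa(1)$ is the same integral with $\nu$ in place of $\nu_q$. Insert a continuous factor with values in $[0,1]$, equal to $0$ for $h\le\epsilon/2$ and to $1$ for $h\ge\epsilon$. This decreases $\C_\kappa(1)$, and Lemma \ref{limit} applies to the result. The amount removed from $\C^0_\kappa(1,q)$ is at most
\[
C\int_{|s-1|\le h\le\epsilon}\frac{dk}h\le\frac{C\epsilon}{|q|},
\]
because for fixed $k_1$ the other $d-1\ge2$ variables range over a set of measure $O(h)$. Since $\epsilon$ is arbitrary, (b) follows.
\end{proof}

\begin{lemma}\label{free}
For every $q$,
\[
\frac{d+4}2\int_1^\infty\B^0(t,q)\,t^{-3-d/2}dt-\B^0(1,q)=\chi(1,q).
\]
Moreover $\S^0(1,0)=\frac2d\chi(1,0)$ and $\B^0(1,0)=\frac4d\chi(1,0)$.
\end{lemma}

\begin{proof}
Let $X(t):=\int_0^t\chi(u,q)\,du$. Using $\sigma N_0'(\sigma)=\frac d2N_0(\sigma)$ and $\partial_v\sigma=v|q|^2/2$, we compute
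\[
\B^0(t,q)-\frac{d+4}2X(t)+t\chi(t,q)=\frac14\int_{-1}^1\partial_v\big[v(1-v^2)N_0(\sigma)\big]dv=0 .
\]
Thus $(t^{-2-d/2}X)'=-t^{-3-d/2}\B^0$. Since $X(t)=O(t^{d/2})$, the first claim follows. At $t=1$, $q=0$ the values of $\S^0$, $\B^0$ and $\chi$ are $N_0(1)/6$, $N_0(1)/3$ and $dN_0(1)/12$.
\end{proof}

The quantity $\B(1)$ need not be close to its free counterpart. In the next two sections we show that $\C(1)$ always is.

\section{Estimates in a spectral window}

For $0<\omega\le1$ put $I_\omega:=[1-\omega,1+\omega]$ and $P_\omega:=E(I_\omega)$. Define
\[
V:=|B|+\sum_j\Pi_j|B|\Pi_j,\qquad \M(u):=\omega\|u\|^2+\la u,Vu\ra,
\]
where $V$ is understood as a quadratic form. No constant below depends on $\omega$. The first lemma is an estimate of Morawetz type; compare \cite{PV,FV}.

\begin{lemma}\label{mor}
If $u\in\Ran P_\omega$, $x_0\in\R^d$ and $R\ge1$, then
\[
|\Pi^\alpha u(x_0)|^2+\frac1R\int_{|x-x_0|<R}|\Pi^\alpha u|^2dx\le C_\alpha\M(u).
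\]
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $\Phi:=(R^2+|x|^2)^{1/2}$ and $Y:=\frac12\sum_j\{\Pi_j,\partial_j\Phi\}$. Then
\[
i[H,Y]=2\sum_{j,l}\Pi_j(\partial_j\partial_l\Phi)\Pi_l-\frac12\Delta^2\Phi+\sum_{j,l}\{\Pi_l,B_{jl}\partial_j\Phi\}.
\]
We have $|\nabla\Phi|\le1$, the Hessian of $\Phi$ is at least $R^2\Phi^{-3}$, and
\[
-\Delta^2\Phi=(d-1)(d-3)\Phi^{-3}+6(d-3)R^2\Phi^{-5}+15R^4\Phi^{-7}.
\]
Also $|\la u,i[H,Y]u\ra|\le2\|(H-1)u\|\,\|Yu\|\le C\omega\|u\|^2$. Therefore
\[
\int_{|x|<2R}\big(|\Pi u|^2+R^{-2}|u|^2\big)\,dx\le CR\,\M(u).
\]
Let $\zeta\in C_0^\infty(\{|x|<2\})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. Pair the identity $u=\Pi^2u-(H-1)u$ with $\zeta(\cdot/R)^2u$. This gives $\int_{|x|<R}|u|^2\le CR\,\M(u)$. The lemma now follows from (\ref{interior}), since $\|(H-1)^ju\|^2\le\M(u)$ for $j\ge1$.
\end{proof}

We split the window according to the size of the force felt by a state:
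\[
Q_\omega:=\1_{(\omega,\infty)}(P_\omega VP_\omega),\qquad Q'_\omega:=P_\omega-Q_\omega,\qquad
r_\omega:=\dg Q_\omega+\sum_j\dg(\Pi_jQ_\omega\Pi_j).
\]

\begin{lemma}\label{split}
(a) $|\Pi^\alpha u(x)|^2\le C_\alpha\,\omega\|u\|^2$ for $u\in\Ran Q'_\omega$ and all $x$.

(b) $\|r_\omega\|_{L^2}\le C\beta$ and $\omega\T(Q_\omega)\le\T(Q_\omega VQ_\omega)\le C\beta^2$.

(c) $\nu(I_\omega\times I_\omega)\le C\omega\beta^2$.
\end{lemma}

\begin{proof}
On $\Ran Q'_\omega$ we have $\M(u)\le2\omega\|u\|^2$, so (a) follows from Lemma \ref{mor}.

For (b), apply Lemma \ref{mor} at $x_0=0$ to the functions $u=(Q_\omega\Pi^\alpha)(\cdot,0)$, $|\alpha|\le1$. Taking expectations,
\[
\E r_\omega^2\le C\T\big(Q_\omega(\omega+V)Q_\omega\big)\le2C\T(Q_\omega VQ_\omega)=2C\,\E(|B|r_\omega)\le2C\beta\|r_\omega\|_{L^2}.
\]
All these terms are finite, and (b) follows.

For (c), the formula $F_j=i[H-1,\Pi_j]$ shows that $\|P_\omega F_jP_\omega\|\le C\omega$. Hence
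\[
\|P_\omega F_jQ_\omega\|_2^2\le C\omega^2\T(Q_\omega)\le C\omega\beta^2 .
\]
By (a), $\|F_jQ'_\omega\|_2^2\le C\omega\,\E(|B|^2+|\nabla B|^2)\le C\omega\beta^2$.
\end{proof}

\begin{definition}
Let $\theta:=1/(32d)$. A random variable $e$ is \emph{$\omega$-small} if $|e|\le e'+e''$ with $e',e''\ge0$ and
\[
\|e'\|_{L^2}\le C\omega^\theta\beta,\qquad \|e''\|_{L^1}\le C\omega^{-3/8}\beta^2 .
\]
\end{definition}

The gain $\omega^\theta$ in the next lemma comes from a fact familiar in bilinear restriction estimates: a thin spherical shell has small overlap with its translates.

\begin{lemma}\label{gain}
Let $K\in\N$ satisfy $K=P_\omega KE_2$ and
\begin{equation}\label{adm}
\|K\|\le C,\qquad \omega\|K\|_2^2\le C\beta^2,\qquad \|K(H-1)\|_2^2\le C\omega^{1/8}\beta^2 .
\end{equation}
Then $\nabla\dg K$ and $\nabla\dg\{\Pi_l,K\}$ are $\omega$-small.
\end{lemma}

\begin{proof}
Let $e$ be one of these gradients. Put $R:=\omega^{-1/(8d)}$ and $n:=d+3$.

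1. Define
\[
\K(x,y):=\sum_{|\alpha|,|\alpha'|\le n+2}|(\Pi^\alpha K\Pi^{\alpha'})(x,y)|^2 .
\]
Let $\K'$ be the sum of the analogous expressions for $(H-1)K$ and $K(H-1)$. We have $P_\omega VP_\omega\le\omega+Q_\omega VQ_\omega$. So for $u=(K\Pi^{\alpha'})(\cdot,0)$, Lemma \ref{split} (b) gives
\[
\E\M(u)\le C\big(\omega\|K\|_2^2+\|K\|^2\,\T(Q_\omega VQ_\omega)\big)\le C\beta^2 .
\]
Lemma \ref{mor}, (\ref{adm}) and the boundedness of $\Pi^\alpha E_2$ now yield
\begin{equation}\label{Kbounds}
\E\K(0,0)\le C\beta^2,\qquad \E\int_{|x|<4R}\K(x,0)\,dx\le CR\beta^2,\qquad \E\int\K'(x,0)\,dx\le CR^{-1}\beta^2 .
\end{equation}
In particular $\|e\|_{L^2}\le C\beta$.

2. Let $f\in C_0^\infty(\R^{2d})$, and let $f_0(x)$ be either $f(x,x)$ or $((D_{x_l}-D_{y_l})f)(x,x)$. We claim that
\begin{equation}\label{bilin}
\int|\nabla f_0|^2dx\le CR^{-3/2}\Big(\|f\|_{H^n}^2+R^2\|(\Delta_x+1)f\|_{H^n}^2+R^2\|(\Delta_y+1)f\|_{H^n}^2\Big).
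\end{equation}
Write the variables dual to $x$ and $y$ as $k+q/2$ and $-k+q/2$. Then $|\hat f_0(q)|\le C\int\la k\ra|\hat f|\,dk$. With $s=|k|^2+|q|^2/4$ and $h=k\cdot q$, the bracket in (\ref{bilin}) dominates a multiple of $\iint W|\hat f|^2$, where
\[
W:=(1+|k|^2+|q|^2)^nR^{3/2}|s-1|^{3/4}|h|^{3/4}.
\]
By Cauchy--Schwarz it is enough to show that $\sup_q\int|q|^2\la k\ra^2W^{-1}dk\le CR^{-3/2}$. Take the first axis along $q$ and set $z=|k|^2-k_1^2$. The supremum is at most
\[
CR^{-3/2}\int_\R\frac{dk_1}{|k_1|^{3/4}(1+k_1^2)}\ \sup_{c\in\R}\int_0^\infty\frac{z^{(d-3)/2}\,dz}{(1+z)^d|z-c|^{3/4}} .
\]
Both factors are finite, since $d\ge3$. This proves (\ref{bilin}).

3. Let $\G_x$ be the event that $|\partial^\alpha B(y)|\le R^{-2}$ for all $|\alpha|\le n+2$ and $|y-x|\le3R$. Sobolev's inequality on unit balls and Chebyshev's inequality give $\P(\G_0^c)\le CR^{d+4}\beta^2$. Hence
\[
\|e\1_{\G_0^c}\|_{L^1}\le CR^{d/2+2}\beta^2\le C\omega^{-3/8}\beta^2 .
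\]

Suppose that $\G_x$ occurs for some $|x|<R$. Then on the ball of radius $2R$, the transversal potential $A$ and its derivatives of order at most $n+2$ are $O(1/R)$. Apply (\ref{bilin}) to $f=\zeta(x/R)\zeta(y/R)K(x,y)$, with $\zeta$ as in Lemma \ref{mor}. The operators $\Delta_x+1$ and $\Delta_y+1$ produce the kernels of $-(H-1)K$ and $-K(H-1)$, plus terms with coefficients $O(1/R)$. On the ball of radius $R$,
\[
\dg\{\Pi_l,K\}=(D_{x_l}-D_{y_l})f\big|_{y=x}-2A_l\dg K .
\]
It follows that, for every realization,
\[
\int_{|x|<R}\1_{\G_x}|e(x)|^2dx\le CR^{-3/2}\iint_{|x|,|y|<2R}(\K+R^2\K')\,dx\,dy+CR^{-2}\int_{|x|<R}\K(x,x)\,dx .
\]
Take expectations and use stationarity and (\ref{Kbounds}). We get $\E\,\1_{\G_0}|e|^2\le CR^{-1/2}\beta^2=C\omega^{2\theta}\beta^2$.
\end{proof}

\section{The current at the Fermi level}

Fix a smooth non-increasing function $p$ with $p=0$ on $[1,\infty)$ and $p(t)+p(-t)=1$. Set
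\[
p_\omega(t):=p\Big(\frac{t-1}\omega\Big),\qquad g_\omega:=p_{\omega/2}-p_\omega,\qquad \tilde g_\omega:=\1_{(-\infty,1]}-p_\omega .
\]
The last two functions are supported in $I_\omega$. For a fixed index $l$ put
\[
e_\omega:=\nabla\dg\{\Pi_l,g_\omega(H)\},\qquad \tilde e_\omega:=\nabla\dg\{\Pi_l,\tilde g_\omega(H)\}.
\]

\begin{lemma}\label{pieces}
Let $\omega\le1/4$. Then $e_\omega$ is $\omega$-small, and $|\tilde e_\omega|\le C\omega+f_\omega$ with $f_\omega\ge0$ an $\omega$-small random variable.
\end{lemma}

\begin{proof}
Write $\tilde g_\omega(H)=Q'_\omega\tilde g_\omega(H)Q'_\omega+\tilde K$. By Lemma \ref{split} (a), the first term contributes at most $C\omega$ to $|\tilde e_\omega|$. The second satisfies $\tilde K=P_\omega\tilde KP_\omega$, $\|\tilde K\|\le2$ and $\|\tilde K\|_2^2\le4\T(Q_\omega)\le C\beta^2/\omega$. So Lemma \ref{gain} applies to it.

We turn to $e_\omega$. The function $g_\omega$ is odd about $1$, so it has a primitive $G$ supported in $I_\omega$. The kernel of $[G(H),x_l]$ vanishes on the diagonal. By (\ref{DK}), $e_\omega=\nabla\dg K$, where
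\[
K:=\{\Pi_l,g_\omega(H)\}-i[G(H),x_l]=m\star\Pi_l,\qquad m:=g_\omega(a)+g_\omega(b)-2G[a,b].
\]
The function $m$ vanishes unless $a$ or $b$ is in $I_\omega$, and $|m|\le C\min(1,|b-a|/\omega)$. Put $\omega':=\omega^{1/8}$, so that $\omega'\ge2\omega$. Since $K$ is self-adjoint, $K=K_1+K_2^*+K_3+K_3^*$ with
\[
K_1:=P_\omega KP_{\omega'},\qquad K_2:=P_\omega K(P_{\omega'}-P_\omega),\qquad K_3:=(1-P_{\omega'})KP_\omega .
\]

We check (\ref{adm}) for $K_1$ and $K_2$. Fourier inversion in $G[a,b]=\int_0^1g_\omega(ua+(1-u)b)\,du$ shows that $\|E_2KE_2\|\le C\int|\hat g_\omega|$, and this integral does not depend on $\omega$. For $a\in I_\omega$ we have $|m|\le C|b-a|/(\omega+|b-1|)$. Apply Lemma \ref{split} (c) on dyadic windows. For $i=1,2$ this gives
\[
\|K_i\|_2^2\le C\iint_{I_\omega\times I_{\omega'}}\frac{d\nu}{(\omega+|b-1|)^2}\le\frac{C\beta^2}\omega,\qquad
\|K_i(H-1)\|_2^2\le C\nu(I_{\omega'}\times I_{\omega'})\le C\omega'\beta^2 .
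\]
By Lemma \ref{gain}, the contributions of $K_1$ and $K_2^*$ are $\omega$-small.

For $K_3$ the variables satisfy $b\in I_\omega$ and $a\notin I_{\omega'}$, so $|b-a|\ge c\,\omega'(1+a)$. Hence (\ref{tail}) gives $\|(H+1)K_3\|_2\le C\beta/\omega'$. Now use $K_3=K_3P_\omega$, (\ref{kernels}), Cauchy--Schwarz and Lemma \ref{split} (a). We obtain
\[
|\nabla\dg K_3|\le X\,(\omega+r_\omega)^{1/2},\qquad \|X\|_{L^2}\le C\omega^{-1/8}\beta .
\]
On the event $r_\omega\le\sqrt\omega$, the right side has $L^2$ norm at most $C\omega^{1/8}\beta$. On the complement it is at most $C\omega^{-1/4}Xr_\omega$. By Lemma \ref{split} (b), this has $L^1$ norm at most $C\omega^{-3/8}\beta^2$.
\end{proof}

\begin{proposition}\label{key}
Under (i), (ii) and (iii), $\displaystyle\C(1)=\int\C^0(1,q)\,d\mu(q)+o(1)\beta^2$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon\le1/4$ and suppose that $\|B\|_\infty^2\le\epsilon$. Let $\C^\epsilon:=-\int p_\epsilon'(t)\,\C(t)\,dt$. The difference $\C(1)-\C^\epsilon$ is the right side of (\ref{rule2}) with $\tilde g_\epsilon(H)$ in place of $E_t$. By Lemma \ref{split}, its first term is bounded by
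\[
C\,\E\big(|B|^2(\epsilon+r_\epsilon)\big)\le C\sqrt\epsilon\,\beta^2 .
\]

The second term is controlled by $\E(|B||\tilde e_\epsilon|)$, summed over $l$. Put $\omega_k:=2^{-k}\epsilon$. For every $n$,
\[
\tilde e_\epsilon=\sum_{k<n}e_{\omega_k}+\tilde e_{\omega_n}.
\]
We stop this expansion at a scale that depends on the local size of the field. On the event $\omega_{n+1}<|B|^2\le\omega_n$ we use it with that value of $n$. Lemma \ref{pieces} then gives
\[
|B||\tilde e_\epsilon|\le C|B|^3+\sum_{k\ge0}\1_{\{|B|^2\le\omega_k\}}|B|\big(|e_{\omega_k}|+f_{\omega_k}\big).
\]
In the $k$-th term, the factor $\1_{\{|B|^2\le\omega_k\}}|B|$ has $L^2$ norm at most $\beta$ and $L^\infty$ norm at most $\omega_k^{1/2}$. Therefore
\[
\E(|B||\tilde e_\epsilon|)\le C\sqrt\epsilon\,\beta^2+C\sum_{k\ge0}\big(\omega_k^\theta+\omega_k^{1/8}\big)\beta^2\le C\epsilon^\theta\beta^2 .
\]

We have shown that $|\C(1)-\C^\epsilon|\le C\epsilon^\theta\beta^2$. For fixed $\epsilon$, Corollary \ref{avg} (a) applies to $\C^\epsilon$. Since $\C^0$ is uniformly continuous on $[0,2]\times\{|q|\le L\}$ and $\epsilon$ is arbitrary, the proposition follows.
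\end{proof}

\section{The high frequencies of the field}

We now drop Hypothesis (iii). In this section constants and $o(1)$ terms do not depend on $L$. The field $B_L:=\vartheta(D/L)B$ satisfies (iii) and $\|B_L\|_\infty\le C\|B\|_\infty$. Its spectral measure is $\vartheta(q/L)^2\mu$. Recall that $\chi(1,q)$ is comparable to $(1+|q|^2)^{-1}$. Hence
\begin{equation}\label{sizes}
\E\big(|B^\flat|^2+|\nabla B^\flat|^2+|A^\sharp|^2\big)\le C\Q(B).
\end{equation}

\begin{proposition}\label{high}
Assume (i) and (ii), and let $L\ge20$. Then
\[
\Big|\D(B)-\D(B_L)-N_0(1)\int\frac{1-\vartheta(q/L)^2}{|q|^2}\,d\mu(q)\Big|\le\Big(\frac CL+o(1)\Big)\Q(B).
\]
\end{proposition}

\begin{proof}
1. Let $\Theta:=1-\vartheta(D/L)$. For $0\le u\le1$ put
\[
A^\sharp_u:=(1-u\Theta)A^\sharp,\qquad H_u:=(D-A^\flat-A^\sharp_u)^2 .
\]
These operators are affiliated with the same algebra $\N$. Their fields interpolate between $B$ and $B_L$, and we may assume that they are all bounded by $1$. Let $P_u$ be the spectral projection of $H_u$ for $[0,1]$. Set $\pi(u):=\T(1-H_u)_+$ and $J_u:=\dg\{D-A^\flat,P_u\}$.

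The variational inequality $\pi(u')\ge\T(P_u(1-H_{u'})P_u)$ becomes an equality at $u'=u$. Its right side is a quadratic polynomial in $u'$ with bounded coefficients. So $\pi$ is Lipschitz and, for almost every $u$,
\begin{equation}\label{deriv}
\pi'(u)=-\E\big(A^\sharp\cdot\Theta J_u\big)-\E\big(\dg P_u\ \partial_u|A^\sharp_u|^2\big).
\end{equation}
By Lemma \ref{rough} (b), $\dg P_u=N_0(1)+o(1)$ uniformly. Moreover,
\[
\pi(1)-\pi(0)=\D(B)-\D(B_L),\qquad \E|A_0^\sharp|^2-\E|A_1^\sharp|^2=\int\frac{1-\vartheta(q/L)^2}{|q|^2}\,d\mu(q).
\]
In view of (\ref{sizes}) and (\ref{deriv}), it remains to prove that
\begin{equation}\label{Jhigh}
\E|\Theta J_u|^2\le CL^{-2}\Q(B).
\end{equation}

2. Fix $u$ and a realization, and write $A=A^\flat+A^\sharp_u$. Consider the function $U(x):=P_u(x,\cdot)$, with values in $L^2(\R^d)$. By Lemma \ref{rough} (a), $|U|+|(D-A)U|\le C$. It solves $(D-A)^2U=\Lambda U$, where $\Lambda$ is a self-adjoint operator on the space of values, independent of $x$, with $0\le\Lambda\le1$. Thus
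\[
(D^2-\Lambda)U=f,\qquad f:=2A\cdot(D-A)U+(|A|^2-i\dv A^\flat)U .
\]
Let $\|\cdot\|_{m,n}$ denote the norm of $\la x\ra^nH^m(\R^d)$, and put
\[
Z:=\|A^\flat\|_{1,d+2}+\|A^\sharp_u\|_{0,d+2}.
\]
By (\ref{gauge}) and (\ref{sizes}), $\E Z^2\le C\Q(B)$. Since $|A|\le C\la x\ra$, we have $\|f\|_{0,d+3}\le CZ$.

Split $U=U_<+U_>$, where
\[
U_<:=\vartheta(D/4)U,\qquad U_>=(1-\vartheta(D/4))(D^2-\Lambda)^{-1}f .
\]
The last multiplier has an operator-valued symbol of order $-2$, with uniform bounds. Hence $\|U_>\|_{2,d+3}\le CZ$. The function $U_<$ is bounded together with all its derivatives. Consequently $|U_>|\le C$ and $|\nabla U_>|\le C\la x\ra$. These bounds and the Leibniz rule give
\[
J_u=2\operatorname{Re}\la U,DU\ra-2A^\flat|U|^2=2\operatorname{Re}\la U_<,DU_<\ra+J',\qquad \|J'\|_{1,d+4}\le CZ .
\]
The term built from $U_<$ has Fourier support in $|q|\le8$, so $\Theta$ annihilates it. Therefore
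\[
\|\Theta J_u\|_{0,d+4}=\|\Theta J'\|_{0,d+4}\le CZ/L .
\]
Since $\Theta J_u$ is stationary, taking the mean square gives (\ref{Jhigh}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume first that (iii) holds. From (\ref{rule1}), Corollary \ref{avg} (a) and Lemma \ref{free},
\begin{equation}\label{osc}
\D(B)-\Q(B)=\int\B^0(1,q)\,d\mu(q)-\B(1)+o(1)\beta^2 .
\end{equation}
Fix $\delta>0$. Corollary \ref{avg} (b) bounds both $\B(1)$ and $\S(1)$ from below. By (\ref{wirt}) their sum is $\C(1)/4$, which Proposition \ref{key} determines. So $\B(1)$ is bounded from both sides, and we get
\begin{equation}\label{band}
-\int_{|q|\le\delta}\S^0(1,q)\,d\mu-o(1)\beta^2\ \le\ \D(B)-\Q(B)\ \le\ \int_{|q|\le\delta}\B^0(1,q)\,d\mu+o(1)\beta^2 .
\end{equation}

Now let $B$ satisfy only (i) and (ii), and let $\eta>0$. We make three choices in order.

First, since $|q|^2\chi(1,q)\to N_0(1)$, Proposition \ref{high} lets us choose $L=L(d,\eta)$ so that
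\[
\big|(\D-\Q)(B)-(\D-\Q)(B_L)\big|\le\big(\eta/3+o(1)\big)\Q(B).
\]
Second, by Lemma \ref{free} and continuity, choose $0<\delta\le\eta$ so that for $|q|\le\delta$,
\[
\S^0(1,q)\le\Big(\frac2d+\frac\eta3\Big)\chi(1,q),\qquad \B^0(1,q)\le\Big(\frac4d+\frac\eta3\Big)\chi(1,q).
\]
Apply (\ref{band}) to $B_L$, noting that $\E|B_L|^2\le CL^2\Q(B)$. Third, choose $c$ so small that for $\|B\|_\infty\le c$ all the $o(1)$ terms together are at most $\eta\Q(B)/3$. This proves (\ref{twosided}).

For the optimality, let $d$ be even and $B=b_0\sum_{i=1}^{d/2}dx_{2i-1}\wedge dx_{2i}$ with $b_0>0$. Then $\mu=\beta^2\delta_0$ and $\Q^\eta=\Q$. The spectrum of $H$ consists of the levels $b_0(d/2+2n)$, $n=0,1,\dots$ Each $\Pi_j$ connects only neighboring levels, so $w$ is carried by $|b-a|=2b_0$.

Let $b_0\to0$ in such a way that $1$ is always a level. Then $\B(1)=0$, and (\ref{osc}) gives $\D/\Q\to1+4/d$. If instead $1$ is always midway between two neighboring levels, then $\S(1)=0$ and $\B(1)=\C(1)/4$. In that case (\ref{osc}) and Proposition \ref{key} give $\D/\Q\to1-2/d$. \qed

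\section{Proof of Theorem \ref{second}}

(a) Take $c_d:=c(d,1/12)$ in Theorem \ref{main}. Since $1-\frac1{12}-\frac2d\ge\frac14$, the claim follows.

(b) We first note that $R_2\le R_2^0$ for every field satisfying (i) and (ii). For $B_L$ this follows from Proposition \ref{rules} after scaling. As $L\to\infty$, $\vartheta(D/L)A^\sharp\to A^\sharp$ uniformly. So for each $\epsilon>0$ the operator with field $B_L$ is eventually at most $(1+\epsilon)H+\epsilon$ in the sense of forms, and the inequality passes to the limit.

Put $\varphi(t):=(t+m^2)^{1/2}-m$. Then $\int_0^{e_F}\rho_B(e)\,de=\int(e_F-\varphi(t))_+\,dN(t)$. Taylor's formula at $\lambda$ reads
\[
(e_F-\varphi(t))_+=\varphi'(\lambda)(\lambda-t)_+-\frac{\varphi''(\lambda)}2(\lambda-t)_+^2+\frac12\int_0^\lambda\varphi'''(u)(u-t)_+^2\,du .
\]
Here $\varphi''<0$, $\varphi'''>0$ and $\varphi'(\lambda)=1/(2(e_F+m))$. Integrate with respect to $dN$, and use (a) for the first term and $R_2\le R_2^0$ for the other two.

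(c) Let $\varpi:\R^d\to\overline\Omega$ be the folding map obtained by successive reflections in the faces of $\Omega$. It is Lipschitz and periodic, and it is an isometry on each tile. Take $A$ as in (\ref{gauge}), so that $A$ is continuous. The pull-back $\varpi^*A$ is bounded and periodic. Its tangential components match across the faces, so $d\varpi^*A=\varpi^*B$. This field has norm at most $\|B\|_\infty$, and a uniform random translation makes it stationary.

Let $H'$ be the operator with potential $\varpi^*A$. Its Dirichlet realization on any tile $\Omega'$ is unitarily equivalent to $H_\Omega$. By the variational principle,
\[
\tr(\lambda-H_\Omega)_+\le\tr\big[\1_{\Omega'}(\lambda-H')_+\1_{\Omega'}\big].
\]
Average over the $2^d$ tiles of a period cell. The right side becomes $|\Omega|R_1(\lambda)$ for the field $\varpi^*B$, and (a) applies.

(d) Apply (\ref{twosided}) to $gB$, divide by $g^2$ and let $g\to0$. Then let $\eta\to0$. Since $\mu(\{0\})=0$, we have $\Q^\eta_\lambda(B)\to0$. \qed

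\end{document}
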